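\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{The Steinberg module and Wahl's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By comparing the weights of the Steinberg module with those of the open
cell, we show that the blow-up of the diagonal in the square of a
cominuscule homogeneous space is Frobenius split compatibly with the
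exceptional divisor. This reproves a theorem of N.~Perrin without
spherical varieties and without any restriction on the prime.
\end{abstract}

\centerline{\large\bf Introduction}
\vskip 0.3cm

Given a smooth projective variety $V$, write $\Delta$ for the diagonal
of $V\times V$ and $\cI_\Delta$ for its ideal. As
$\cI_\Delta/\cI_\Delta^2$ is the cotangent sheaf of $V$, each pair of
line bundles $L$, $M$ on $V$ has a \emph{Gaussian map}
$$H^0(V\times V,\cI_\Delta\otimes (L\boxtimes M))\to
H^0(V,\Omega^1_V\otimes L\otimes M).$$
J.~Wahl \cite{wahl} predicted that this map is onto when $V$ is rational
homogeneous and $L$, $M$ are ample, and S.~Kumar \cite{kumar} confirmed
the prediction over the complex numbers. Our ground field $k$ will be
algebraically closed of characteristic $p>0$. In this setting
V.~Lakshmibai, V.B.~Mehta and A.J.~Parameswaran \cite{LMP} proposed to
deduce Wahl's conjecture from the following one.

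\begin{conj}
For every rational projective homogeneous space $V$, the blow-up $\Xt$
of $X=V\times V$ along $\Delta$ has a Frobenius splitting compatible
with the exceptional divisor $E$.
\end{conj}

This is known in types $A$ and $C$ (\cite{LT}, \cite{T}) and in type
$G_2$ for $p\geq 11$ (\cite{hague}). For Grassmannians and for other
minuscule or cominuscule spaces it was checked one type at a time in
\cite{MP}, \cite{LRS} and \cite{BL}. N.~Perrin \cite{perrin} then
treated all cominuscule spaces uniformly for $p\neq2$. His argument goes
through toroidal embeddings of spherical varieties, the De
Concini--Springer compactification of symmetric varieties and parabolic
induction of splittings. The purpose of this note is to obtain Perrin's
theorem, with the prime $2$ included, from a count of weights.

\begin{theo}
\label{theo-main}
Let $V$ be cominuscule (see Definition \ref{def-comin}). For every prime
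$p$, there is a Frobenius splitting of $\Xt$ compatible with $E$.
\end{theo}

Here is the argument. Write $V=G/P$ and $n=\dim V$. One needs a splitting
of $X$ which vanishes to order $n(p-1)$ along $\Delta$. For any $P$, some
splitting of $X$ lies in a $G$-module which is a quotient of
$\St\otimes\St$, where $\St$ is the Steinberg module. If $P$ is
cominuscule, its cocharacter acts by homotheties near a point of
$\Delta$, so that orders of vanishing at this point can be read off from
weights. The weights of $\St\otimes\St$ force the whole module to vanish
there to order $n(p-1)$, and $G$ moves this point to any other point of
$\Delta$.

Sections \ref{sect-blow} and \ref{sect-product} contain known material.
The criterion for splitting a blow-up is from \cite{LMP}. The splitting
of $X$ is the usual canonical one (see \cite{mathieu} and
\cite[Section 2.3]{BK}), which is also the one studied in \cite{MP},
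\cite{LRS} and \cite{BL}. We reprove both, assuming only duality for the
Frobenius morphism and two standard facts on $\St$ (Theorem
\ref{theo-St}). The count of weights is in Section \ref{sect-cell}. Its
closest predecessor is in \cite{BL}, where J.~Brown and V.~Lakshmibai use
the cominuscule condition to bound from below the orders of vanishing of
extremal sections of the fundamental line bundles on $G/B$, and then
evaluate and add up these orders in each type. We apply a bound of this
kind just once, to a whole $G$-module of sections on $X$, and no
computation is left to do.

\section{Frobenius splitting of blow-ups}
\label{sect-blow}

Let $Z$ be a smooth irreducible projective variety of dimension $d$, with
absolute Frobenius morphism $F$, and put
$\Gamma(Z)=H^0(Z,\omega_Z^{1-p})$. Duality for $F$ (see \cite{MR} or
\cite[Section 1.3]{BK}) is a canonical isomorphism
$\sigma\mapsto\varphi_\sigma$ between the sheaves $F_*\omega_Z^{1-p}$ and
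$\mathcal{H}om(F_*\cO_Z,\cO_Z)$. It satisfies
$\varphi_{h\sigma}(g)=\varphi_\sigma(hg)$ for local functions $g$ and
$h$. If $\sigma\in\Gamma(Z)$, the function $\varphi_\sigma(1)$ is a
constant and we put
$$\eps_Z(\sigma)=\varphi_\sigma(1)^p.$$
If $\sigma=f\,(dz_1\wedge\cdots\wedge dz_d)^{1-p}$ in local coordinates
centred at any point, then $\eps_Z(\sigma)$ is the coefficient of
$(z_1\cdots z_d)^{p-1}$ in the power series $f$ (\emph{loc.\ cit.}). Thus
$\eps_Z$ is a linear form, invariant under the automorphisms of $Z$, and
$\sigma$ is a splitting exactly when $\eps_Z(\sigma)=1$.

\begin{prop}
\label{prop-eps}
Let $Z'$ be a second smooth irreducible projective variety.

(i) For $\sigma\in\Gamma(Z)$ and $\sigma'\in\Gamma(Z')$ we have
$\eps_{Z\times Z'}(\sigma\boxtimes\sigma')=\eps_Z(\sigma)\eps_{Z'}(\sigma')$.

(ii) A morphism $q:Z\to Z'$ with $q_*\cO_Z=\cO_{Z'}$ induces a linear map
$q_*:\Gamma(Z)\to\Gamma(Z')$ such that $\eps_{Z'}\circ q_*=\eps_Z$. If
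$q$ is equivariant for a group, then so is $q_*$.
\end{prop}

\begin{proof}
(i) Use the description of $\eps$ as a coefficient. (ii) The direct image
of $\varphi_\sigma$ is a map $F_*\cO_{Z'}\to\cO_{Z'}$, and we let
$q_*\sigma$ be the corresponding section. This construction is canonical,
additive and preserves the value at $1$. It commutes with scalars because
$\varphi_{c\sigma}(g)=\varphi_\sigma(cg)$ for $c\in k$.
\end{proof}

\begin{prop}[Lakshmibai--Mehta--Parameswaran]
\label{prop-blow}
Let $Y\subset Z$ be a smooth irreducible closed subvariety of codimension
$c\geq1$, and let $\sigma\in\Gamma(Z)$ be a splitting which vanishes to
order at least $c(p-1)$ at each point of $Y$. Then the blow-up
$\pi:\Zt\to Z$ of $Y$ is split compatibly with its exceptional divisor
$E$.
\end{prop}

\begin{proof}
Let $r$ be maximal such that $\sigma$ is a section of
$\cI_Y^r\otimes\omega_Z^{1-p}$. The image of $\sigma$ in the vector
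bundle $(\cI_Y^r/\cI_Y^{r+1})\otimes\omega_Z^{1-p}$ on $Y$ is nonzero at
some point. At that point $\sigma$ has order exactly $r$, so
$r\geq c(p-1)$. Since
$$\omega_{\Zt}^{1-p}=\pi^*\omega_Z^{1-p}\otimes
\cO_{\Zt}\bigl(-(c-1)(p-1)E\bigr),$$
the restriction of $\sigma$ to $Z\setminus Y$ extends to a section
$\tilde\sigma\in\Gamma(\Zt)$ vanishing to order at least $p-1$ along $E$.
The equality $\varphi_{\tilde\sigma}(1)=1$ holds outside $E$, hence
everywhere. Locally, write $\tilde\sigma=t^{p-1}\tau$ with $t$ an
equation of $E$. Then
$\varphi_{\tilde\sigma}(tg)=\varphi_\tau(t^pg)=t\varphi_\tau(g)$, so
$\varphi_{\tilde\sigma}$ preserves the ideal of $E$.
\end{proof}

\section{Frobenius splitting of $V\times V$}
\label{sect-product}

Write $V=G/P$ with $G$ semisimple and $P$ a (reduced) parabolic subgroup,
arbitrary in this section. Passing to the simply connected cover of $G$
does not change $V$, so we take $G$ simply connected. Fix a maximal torus
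and a Borel subgroup $T\subset B\subset P$. The roots of $B$ are called
positive and their sum is denoted by $2\rho$. The group $G$ acts
diagonally on $X=V\times V$.

The $G$-linearised line bundle $\omega_{G/B}^{-1}$ has a $G$-linearised
square root. Let $\cL$ be the $(p-1)$-th power of this square root, so
that $\cL^{2}=\omega_{G/B}^{1-p}$. The Steinberg module is
$\St=H^0(G/B,\cL)$. For the next statement see \cite{LT97} and
\cite[Section 2.3]{BK}.

\begin{theo}
\label{theo-St}
(i) The $G$-module $\St$ is simple, with lowest weight $-(p-1)\rho$.

(ii) The $G$-invariant symmetric bilinear form $(a,b)=\eps_{G/B}(ab)$ on
$\St$ is nondegenerate.
\end{theo}

In view of (i), assertion (ii) only says that the form is not zero. This
holds because the Mehta--Ramanathan splitting of $G/B$ is the product of
a highest and a lowest weight vector of $\St$.

\begin{coro}
\label{coro-Phi}
There is a map of $G$-modules $\Phi:\St\otimes\St\to\Gamma(X)$ whose
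image contains a splitting of $X$.
\end{coro}

\begin{proof}
The projection $q:G/B\to V$ satisfies $q_*\cO_{G/B}=\cO_V$. Choose bases
$(e_i)$ and $(e'_i)$ of $\St$ which are dual for the above form, and set
$$\Phi(a\otimes b)=\sum_i q_*(ae_i)\boxtimes q_*(e'_ib).$$
The tensor $\sum_ie_i\otimes e'_i$ is $G$-invariant, so $\Phi$ is
equivariant. Proposition \ref{prop-eps} gives
$$\eps_X(\Phi(a\otimes b))=\sum_i(a,e_i)(e'_i,b)=(a,b),$$
and it suffices to pick $a$ and $b$ with $(a,b)=1$.
\end{proof}

\section{Weights on the open cell}
\label{sect-cell}

\begin{defi}
\label{def-comin}
We call $P$ and $V$ \emph{cominuscule} if there is a coweight
$\varpi^\vee$, with $\scal{\varpi^\vee,\alpha}\in\{-1,0,1\}$ for every
root $\alpha$, such that the roots of $P$ are those with
$\scal{\varpi^\vee,\alpha}\geq0$.
\end{defi}

For the rest of the note $V$ is cominuscule of dimension $n\geq1$. The
\emph{degree} of a weight $\chi$ of $T$ is the rational number
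$\scal{\varpi^\vee,\chi}$. Positive roots have degree $0$ or $1$. Those
of degree $1$ are the opposites of the roots which are not in $P$. There
are therefore $n$ of them, say $\alpha_1,\dots,\alpha_n$, and
\begin{equation}
\label{eq-rho}
\scal{\varpi^\vee,2\rho}=n.
\end{equation}

\begin{prop}
\label{prop-weights}
(i) Every weight of $\St\otimes\St$ has degree at least $-n(p-1)$.

(ii) Let $N$ be a $G$-submodule of $\Gamma(X)$ whose weights all have
degree at least $-n(p-1)$. Then each element of $N$ vanishes to order at
least $n(p-1)$ at each point of $\Delta$.
\end{prop}

\begin{proof}
(i) By Theorem \ref{theo-St} (i), such a weight is obtained by adding
positive roots to $-2(p-1)\rho$. Now use (\ref{eq-rho}).

(ii) Let $o=P/P\in V$ and let $u_\alpha$ parametrise the root subgroup of
$\alpha$. The map
$$(x_1,\dots,x_n)\mapsto
u_{-\alpha_1}(x_1)\cdots u_{-\alpha_n}(x_n)\cdot o$$
identifies $\mathbb{A}^n$ with a $T$-stable open subset $V_0$ of $V$, the
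open cell, and the function $x_i$ has weight $\alpha_i$. Hence
$V_0\times V_0$ is an affine space with origin $(o,o)$, whose coordinates
$z_1,\dots,z_{2n}$ are weight vectors of degree $1$. The sections of
$\omega_X^{1-p}$ over $V_0\times V_0$ have a basis consisting of the
weight vectors
$$z_1^{\nu_1}\cdots z_{2n}^{\nu_{2n}}\,
(dz_1\wedge\cdots\wedge dz_{2n})^{1-p},
\quad\textrm{of degree}\quad \nu_1+\cdots+\nu_{2n}-2n(p-1).$$
If one of these occurs in the expansion of a weight vector of $N$, its
degree is at least $-n(p-1)$, which means that
$$\nu_1+\cdots+\nu_{2n}\geq n(p-1).$$
As $N$ is spanned by weight vectors, all its elements vanish to order at
least $n(p-1)$ at $(o,o)$. Finally let $\sigma\in N$ and $g\in G$. The
order of $\sigma$ at $(g\cdot o,g\cdot o)$ is the order of
$g^{-1}\sigma\in N$ at $(o,o)$, and every point of $\Delta$ has this
form.
\end{proof}

\section{Proof of the theorem}

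\begin{proof}[Proof of Theorem \ref{theo-main}]
Let $N$ be the image of the map $\Phi$ of Corollary \ref{coro-Phi} and
let $\sigma\in N$ be a splitting of $X$. The weights of $N$ are weights
of $\St\otimes\St$. By Proposition \ref{prop-weights}, the section
$\sigma$ thus vanishes to order at least $n(p-1)$ at each point of
$\Delta$. Since $\Delta$ is smooth of codimension $n$ in $X$, Proposition
\ref{prop-blow} shows that $\Xt$ is split compatibly with $E$.
\end{proof}

\begin{rema}
For $V=\mathbb{P}^1$, the module $\St$ consists of the polynomials of
degree less than $p$, the bases $(x^i)$ and $(x^{p-1-i})$ are dual, and
$\Phi(a\otimes b)=a(x)(x-y)^{p-1}b(y)\,(dx\wedge dy)^{1-p}$. The
cominuscule hypothesis was used only in Section \ref{sect-cell}, and it
cannot simply be dropped: for a general $P$ the canonical splitting does
not vanish to order $n(p-1)$ along $\Delta$ (see the introduction of
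\cite{T}).
\end{rema}

\begin{coro}
If $V$ is cominuscule and $L$, $M$ are ample, the Gaussian map is onto
for every $p$.
\end{coro}

\begin{proof}
Suppose that a splitting of $V\times V$ has multiplicity $n(p-1)$ along
$\Delta$, the largest possible value. By \cite[Theorem 6.1]{LT}, which
extends the result of \cite{LMP} for odd $p$, the Gaussian map is then
onto as soon as $L\otimes A^{-1}$ and $M\otimes A^{-1}$ are globally
generated for some ample line bundle $A$. We have just produced such a
splitting, and we may take for $A$ the minimal ample line bundle on
$G/P$.
\end{proof}

\end{document}
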